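\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amscd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\m}{\mathfrak m}
\newcommand{\g}{\mathfrak g}
\newcommand{\CH}{\mathcal H}
\newcommand{\CK}{\mathcal K}
\newcommand{\CR}{\mathcal R}
\newcommand{\CX}{\mathcal X}
\newcommand{\oG}{\overline G}
\newcommand{\RV}{\mathrm{RV}}
\newcommand{\sub}{\subseteq}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\rv}{rv}
\DeclareMathOperator{\Ad}{Ad}

\title{Semistable reduction for definably compact groups}
\author{Claude}
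\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a semistable reduction theorem for definably compact, definably connected
groups in power-bounded o-minimal fields with a $T$-convex valuation. Modulo a
canonical infinitesimal subgroup, such a group is the quotient by $\Z^r$ of a central
extension of a definably compact group over the residue field by a monomial group of
rank $r$. In the theories of $\R_{\exp}$ and $\R_{\mathrm{an},\exp}$ the reduction is
always good. As corollaries, we compute $G^{00}$ from the valuation and prove a
nilpotent orbit theorem for definable families of tori.
\end{abstract}
\maketitle

\section{Introduction}

Eleftheriou and Peterzil \cite{EP2} showed that a definably compact group in an
o-minimal expansion of an ordered group is assembled from a semi-linear group and a
group definable over a real closed field. Their analysis stops at the second piece.
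For that piece, the solution of Pillay's conjecture (\cite{Pi}, \cite{BOPP},
\cite{HPP1}) provides a canonical map $G\to G/G^{00}$ onto a compact Lie group. If $G$
is defined over the reals, this is the standard part map. For nonstandard parameters,
the construction does not say how the map is related to the valuation of the field.

In this paper we show that, in the presence of a valuation, the second piece comes
apart in the same manner. The value group supplies the linear part and the residue
field supplies the rest. The outcome is an o-minimal counterpart of the N\'eron model,
of Grothendieck's semistable reduction theorem and of Raynaud's uniformization of
abelian varieties (\cite{BLR}, \cite{SGA}, \cite{Ra}). Our groups carry no algebraic
or analytic structure, and the proofs rest instead on measuring the speed of definable
curves.

\subsection{The setting}
Let $T$ be a complete o-minimal theory extending that of real closed fields, let
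$R\models T$, and let $O\subsetneq R$ be a \emph{$T$-convex} subring, that is, a convex
subring closed under the continuous $0$-definable functions $R\to R$. We write $\m$ for
the maximal ideal, $\res:O\to k$ for the residue map and $v:R^\times\to\Gamma$ for the
valuation. The field $k$ is again a model of $T$. The word \emph{definable} refers to
$R$ or to $k$, and \emph{$v$-definable} refers to $(R,O)^{eq}$. A \emph{model} is a
small $A\preceq R$ which is not contained in $O$.

By \cite{Mi}, either $T$ defines an exponential or it is power-bounded. In the latter
case $F$ denotes its field of exponents. We say that $T$ \emph{has asymptotic
integration} if for every model $A$, every $y\in R\setminus A$ and every $A$-definable
$f$ with $f(y)\ne0$, there is an $A$-definable $h$ with $h'(y)\in f(y)O^\times$. We
show in the appendix that this holds for the theory of $(\CR,\exp)$ whenever $\CR$ is a
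polynomially bounded o-minimal expansion of the real field defining $\exp|_{[0,1]}$. In
particular it holds for $\R_{\exp}$ and $\R_{\mathrm{an},\exp}$.

\emph{Unless we say otherwise, $(R,O)$ is sufficiently saturated, $T$ is power-bounded
or has asymptotic integration, and $G$ is a definably compact, definably connected
group of dimension $n$.}

\subsection{Monomial groups and residual sets}
Let $\rv:R^{>0}\to\RV=R^{>0}/(1+\m)$ be the quotient map, so that $\RV$ is an extension
of $\Gamma$ by $k^{>0}$. For $b>O$, let $\RV_b$ be the subgroup generated by
$\rv[1/b,b]$. A \emph{monomial group of rank $r$} is a product
$\RV_{b_1}\times\dots\times\RV_{b_r}$. It is an extension of a subgroup of $\Gamma^r$
generated by a box by the torus $(k^{>0})^r$.

A set is \emph{residual} if it is the image of a definable subset of some $k^m$ under
a $v$-definable map. A \emph{locally $v$-definable} group is a countable increasing
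union of $v$-definable sets on each of which the operations are $v$-definable. Locally
$v$-definable maps, and locally definable groups in $k$, are defined likewise.

\subsection{The reduction of a definably compact group}
Let $\g$ be the Lie algebra of $G$. For a definable map $\beta$ from a subset of $R^m$
to $G$, let $\dot\beta(x):R^m\to\g$ be the differential at $x$ followed by left
translation by $\beta(x)^{-1}$. For a curve we regard $\dot\beta(x)$ as an element of
$\g$. We call the $O$-span $\Lambda$ of a basis of $\g$ a \emph{N\'eron lattice} if:
\begin{itemize}
\item[(N1)] for every definable $\gamma:[0,1]\to G$, we have
$\dot\gamma(x)\in\Lambda$ for all $x$ outside finitely many cosets of $\m$;
\item[(N2)] there is a definable injective $C^1$ map $\phi:[-1,1]^n\to G$ with
$\phi(0)=1$ and $\dot\phi(x)O^n=\Lambda$ for all $x$.
\end{itemize}
A \emph{path} is a continuous definable map $\gamma:[a,b]\to G$. For $I\in\{O,\m\}$, it
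is an \emph{$I$-path} if $(b-a)\dot\gamma(x)\in I\Lambda$ for all but finitely many
$x$. Let $G_I$ be the set of endpoints of the $I$-paths which start at $1$.

\begin{thm}\label{thm1}
The group $G$ has a unique N\'eron lattice, and $G_\m\sub G_O$ are normal subgroups.
The group $G_\m$ equals $\phi(\m^n)$ and is uniquely divisible. The \emph{reduction}
$\oG=G_O/G_\m$ is a connected locally definable group of dimension $n$ in $k$.
\end{thm}

The construction is functorial for definable homomorphisms (Lemma \ref{functor}). The
reduction need not be definable (Example \ref{ex2}).

\subsection{Covers by extensions of residue field groups}

\begin{thm}\label{thm2}
Let $T$ be power-bounded. There are an integer $r\le n$, a monomial group $\CH$ of rank
$r$, a definably compact, definably connected group $K$ of dimension $n-r$ definable in
$k$, and a diagram of locally $v$-definable groups and homomorphisms
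\[
\begin{CD}
1@>>>\CH@>>>E@>>>K@>>>1\\
@.@.@VV{\theta}V\\
@.@.G/G_\m
\end{CD}
\]
in which the row is a central extension and $\theta$ is surjective with kernel $\Z^r$.

Moreover, the reduction is semistable: $\theta$ embeds $(k^{>0})^r$ as a central
subgroup of $\oG$, and the quotient is generated by a definably compact set.
\end{thm}

With an exponential, the monomial part disappears.

\begin{thm}\label{thm3}
Let $T$ have asymptotic integration. Then $G$ has good reduction: $G_O=G$, and
$G/G_\m$ is a definably compact, definably connected group of dimension $n$ definable
in $k$.
\end{thm}

\begin{remark}
1. The closest o-minimal result that we know of is due to Penazzi \cite{Pe}. For
elliptic curves and related one-dimensional semialgebraic groups, he shows that
$G/G^{00}$ lives either in the residue field or in the value group. He asks whether
this intrinsic reduction leads to a reduction theory for abelian varieties.

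2. Hrushovski and Rideau-Kikuchi \cite{HR} decompose abelian groups in algebraically
closed valued fields into a $\Gamma$-internal part and a limit of stably dominated
groups. Mutlu and Wang \cite{MW} study residually dominated groups in pure henselian
fields, and Halevi, Hasson and Peterzil \cite{HHP} analyze groups in power-bounded
$T$-convex fields near the identity. For Raynaud uniformization over valued fields of
higher rank, in the analytic category, see Kaib and Werner \cite{KW}.

3. We find $\Lambda$ by maximizing a volume, an idea which goes back to N\'eron's
minimal components (\cite[Chapter 4]{BLR}). The pushout in Section \ref{sec-mon} and
the passage to a definable quotient in Section \ref{sec-def} follow \cite{EP2}.
\end{remark}

\noindent{\bf Question.} What replaces Theorems \ref{thm1} and \ref{thm3} for an
exponential theory without asymptotic integration? This paper does not treat that case.

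\subsection{The subgroup $G^{00}$}
For a monomial group $\CH=\prod_j\RV_{b_j}$, let $\CH^{00}$ consist of those $h$ with
$m|v(h_j)|\le|v(b_j)|$ for all $j$ and all $m\in\mathbb N$.

\begin{thm}\label{thm4}
Suppose in addition that $T$ is the theory of an expansion of the real field. Let $R$
be a sufficiently saturated model of $T$ and $O$ the convex hull of $\Z$, so that
$k=\R$.
\begin{enumerate}
\item If $T$ is power-bounded, then $G^{00}$ is the preimage in $G$ of
$\theta(\CH^{00})$. Hence $G/G^{00}$ is the quotient by $\Z^r$ of a central extension
of $K$ by $\R^r$.
\item If $T$ has asymptotic integration, then $G^{00}=G_\m=\phi(\m^n)$. Hence, in the
chart $\phi$, the map $G\to G/G^{00}$ is the standard part map near the identity.
\end{enumerate}
\end{thm}

\subsection{Periods}
Our last result mentions no valuation.

\begin{thm}\label{thm5}
Let $(G_t)_{0<t<1}$ be a family of definably compact, definably connected abelian
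groups of dimension $n$, definable in a polynomially bounded o-minimal expansion of the
real field. Then there is a definable family of bases of the Lie algebras in which, as
$t\to0$, the kernel of the exponential map of $G_t$ is spanned by the columns of
\[
\begin{pmatrix}N\log(1/t)+C\\ P\end{pmatrix}+o(1).
\]
Here, for some $r\le n$, we have $N\in F^{r\times n}$, $C\in\R^{r\times n}$ and
$P\in\R^{(n-r)\times n}$, and the matrix $\binom NP$ is invertible. For families
definable in a structure $(\CR,\exp)$ as above, the same holds with $r=0$.
\end{thm}

For algebraic families of complex abelian varieties, such asymptotics come from
Schmid's nilpotent orbit theorem \cite{Sch}. Theorem \ref{thm5} needs no complex
structure, polarization or analyticity.

\subsection{Notation}
We write $\|\cdot\|$ for the maximum norm, $A\la a\ra$ for the definable closure of
$Aa$, and $k(A)$, $\Gamma(A)$ for the residue field and value group of $A$. Preimages
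under $v$ are taken in $R^{>0}$. Abelian groups $G$ are written additively.

We fix a model $A_0$ over which $G$ is defined, and all models are assumed to contain
it. The objects in Theorems \ref{thm1}--\ref{thm3} will be defined over $A_0$. By
taking $A_0$-points, we can therefore use these theorems for pairs $(R,O)$ which are
not saturated, as we do in Section \ref{sec-app}.

\section{Preliminaries: $T$-convex valuations and definable groups}

\subsection{$T$-convex valuations}

\begin{fact}[\cite{vdDL}, \cite{vdD}]\label{convex}\
\begin{enumerate}
\item Every model is an elementary substructure of $(R,O)$. Hence a nonempty set which
is $v$-definable over $A\la a\ra$ has a point in $A\la a\ra$. By compactness, there are
$v$-definable choice functions, given piecewise by finitely many definable functions.
\item Every $v$-definable subset of $R$ is a finite union of convex sets.
\item Every $v$-definable subset of $k^m$ is definable in $k$. Also,
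$\dim(k(A\la a\ra)/k(A))\le\dim(a/A)$.
\item Let $T$ be power-bounded. Every $v$-definable subset of $\Gamma^m$ is definable
in the ordered $F$-vector space $\Gamma$. Partial $v$-definable maps $\Gamma^m\to k^l$
and $k^l\to\Gamma^m$ have finite image. Also,
\[\dim(k(A\la a\ra)/k(A))+\dim_F\big(\Gamma(A\la a\ra)/\Gamma(A)\big)\le\dim(a/A).\]
\end{enumerate}
\end{fact}

By (3) and definable choice in $k$, a residual set can be identified with a definable
set of $k$, and so has a dimension.

Neither $O$ nor $\m$ has a supremum in $R$. We refer to the following consequences of
o-minimality as \emph{overspill}. A definable subset of $O$, or of $\m$, is bounded by
an element of $O$, or of $\m$. A definable set containing $\m^m$ contains
$[-\epsilon,\epsilon]^m$ for some $\epsilon>\m$. A definable set contains all
sufficiently large elements of $O$ if and only if it contains all sufficiently small
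elements above $O$.

We call $x\in O^m$ \emph{residually generic} over $A$ if $\dim(\res x/k(A))=m$. Such an
$x$ is generic over $A$, so $A$-definable functions are $C^2$ near it.

\begin{lemma}\label{deriv}
Let $x$ be residually generic over $A$, and let $f$ be $A$-definable.
\begin{enumerate}
\item If $f(x)\in O$, then $\partial_if(x)\in O$ and $f(x+\m^m)\sub f(x)+\m$. If
moreover $f$ induces a function $\bar f$ on residues near $\res x$, then
$\partial_i\bar f(\res x)=\res\partial_if(x)$.
\item If $T$ is power-bounded, then $\partial_if(x)\in f(x)O$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Fact \ref{convex}(3), $x_i$ is residually generic over $A\la x_j:j\ne i\ra$. Moving
one coordinate at a time, we may assume that $m=1$. Let $X\sub O$ be $v$-definable over
$A$ with $x\in X$. The residue of the convex component of $x$ in $X$ is an interval with
endpoints in $k(A)\cup\{\pm\infty\}$. Hence $X\supseteq[x-\epsilon,x+\epsilon]$ for
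some $\epsilon>\m$.

By the mean value theorem, the set where $f$ is $C^1$, $f\in O$ and $f'\notin O$
contains no such interval. So $f'(x)\in O$, and in the same way $f''(x)\in O$. Then
$f,f',f''$ take values in $O$ on such an interval, and Taylor's formula gives (1).

For (2), if $f(x)=0$ then $f$ vanishes near $x$. Otherwise $v(f(x))=v(a)$ for some
$a\in A$, by Fact \ref{convex}(4), and we apply (1) to $f/a$.
\end{proof}

\subsection{Definable groups}
Definable groups are given their definable $C^3$ manifold structure.

\begin{fact}[\cite{EO}, \cite{PS}]\label{torsion}
A definably connected abelian definable group of dimension $d$ is divisible. For
$m>1$, its $m$-torsion subgroup has at most $m^d$ elements, with equality if and only
if the group is definably compact.
\end{fact}

\begin{fact}[{\cite[Corollary 6.4 and Theorem 4.4]{HPP2}}]\label{ZS}
The group $G$ is the almost direct product of $Z=Z(G)^0$ and a definably connected
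semisimple subgroup $S$. The group $S$ is definably isomorphic to a semialgebraic group
defined over the real algebraic numbers.
\end{fact}

We identify $S$ with this $0$-definable group. Recall that $0$-definable elements of
$R$ lie in $O$.

\begin{fact}[{\cite[Theorem 3.10]{EP1}}]\label{quot}
Let $\CK$ be a connected abelian locally definable group in $k$, generated by a
definably compact set. If $\CK=X+\Delta$, with $X$ definable and $\Delta$ a finitely
generated subgroup, then $\CK/\Delta'$ is a definably compact definable group for some
subgroup $\Delta'\sub\Delta$.
\end{fact}

\section{The N\'eron lattice}\label{sec-lat}

Suppose that $\Lambda$ and $\gamma$ are defined over $A$. A definable subset of $k$ is
finite exactly when it has no generic point. So (N1) holds for $\gamma$ if and only if
$\dot\gamma(x)\in\Lambda$ for every $x\in[0,1]$ which is residually generic over $A$.

\begin{lemma}\label{functor}
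If $\alpha:G\to G'$ is a definable homomorphism and $\Lambda,\Lambda'$ are N\'eron
lattices of $G,G'$, then $d\alpha(\Lambda)\sub\Lambda'$. In particular, a N\'eron
lattice is unique, $\Ad$-invariant and defined over $A_0$.
\end{lemma}
\begin{proof}
Take $x\in(0,1)^n$ residually generic over all the data, and apply (N1) to the
restrictions of $\alpha\phi$ to the coordinate lines through $x$.
\end{proof}

\subsection{Maps of maximal volume}
Determinants are taken in a fixed $A_0$-definable basis of $\g$. A \emph{test pair}
$(\beta,x)$ consists of a map $\beta$ from a subset of $R^n$ to $G$, definable over
some model $A$, and a point $x$ of its domain which is residually generic over $A$.

\begin{prop}\label{volume}
There is a positive $V\in A_0$ such that $\det\dot\beta(x)\in VO$ for every test pair.
Moreover, there is an injective $A_0$-definable map $\beta_0$ to $G$ such that
$\det\dot\beta_0(x)\in VO^\times$ for every $x\in(0,1)^n$ which is residually generic
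over $A_0$.
\end{prop}
\begin{proof}
By shrinking a finite atlas, we cover $G$ by finitely many $A_0$-definable charts
$\psi:U\to G$, with $U\sub(0,1)^n$ open and $\dot\psi$ bounded in $R$. It suffices to
prove the statement for maps into one $\psi(U)$, and then to take the chart with the
largest $V$.

Let $f_n=|\det\dot\psi|$, extended by zero to $(0,1)^n$. We shall define bounded
definable functions $f_i\ge0$ on $(0,1)^i$ by descending induction, and put $V=f_0$.
Each $f_i$ will be positive on a nonempty open set, so $V>0$. For a test pair with
nonzero determinant we write $y=\psi^{-1}\beta$. Then $y(x)$ is generic over $A$ and
\[|\det\dot\beta(x)|=f_n(y)\,|\det\partial y/\partial x|.\]

\noindent{\bf Case 1} $T$ is power-bounded.

Choose a definable family of finite sets $C_i(y)\sub[0,1]$, for $y\in(0,1)^{i-1}$,
containing $0$ and $1$, such that $f_i(y,\cdot)$ is monotone between consecutive
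points. Let $d_i(y,s)$ be the distance from $s$ to $C_i(y)$, and put
\[f_{i-1}(y)=\sup_s f_i(y,s)d_i(y,s).\]
Then $f_nd_1\cdots d_n\le V$. Near a generic point we have
$d_i=\pm(y_i-c_i(y_{<i}))$ for some $C^1$ function $c_i$, so
$\det\partial d/\partial y=\pm1$. For a test pair, Lemma \ref{deriv}(2) now gives
\[\det\partial y/\partial x=\pm\det\partial d/\partial x\in d_1\cdots d_nO,\]
and the upper bound follows.

When $f_{i-1}(y)>0$, choose definably $s=s_i(y)$ with
$f_i(y,s)d_i(y,s)\ge f_{i-1}(y)/2$. Let $\delta_i(y)=\pm d_i(y,s)$, with the sign
chosen so that $f_i(y,\cdot)\ge f_i(y,s)$ strictly between $s$ and $s+\delta_i(y)$. For
$x\in(0,1)^n$, put successively
\[y_i=s_i(y_{<i})+x_i\delta_i(y_{<i}).\]
Then $f_i(y_{\le i})|\delta_i|\ge f_{i-1}(y_{<i})/2>0$, so the recursion continues and
$y\in U$. The map $x\mapsto y$ is injective and its Jacobian at generic points is
$\delta_1\cdots\delta_n$. Hence $\beta_0=\psi\circ y$ satisfies
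$|\det\dot\beta_0|\ge2^{-n}V$ there.

\smallskip
\noindent{\bf Case 2} $T$ has asymptotic integration.

Let $h_i$ be the approximate primitive of $f_i$ given by Lemma \ref{primitive}, and put
\[f_{i-1}(y_{<i})=h_i(y_{<i},1),\qquad w_i=h_i(y_{<i},y_i)/f_{i-1}(y_{<i})\in[0,1].\]
At a generic $y\in U$ all the $f_i$ are positive and
$\partial w_i/\partial y_i\in(f_i/f_{i-1})O^\times$. So
$\det\partial w/\partial y\in(f_n/V)O^\times$. For a test pair we get
\[\det\dot\beta(x)\in V\det(\partial w/\partial x)\,O^\times,\]
which lies in $VO$ by Lemma \ref{deriv}(1).

Now solve the equations $w_i=x_i$ successively and definably for $y_i$. If $x$ is
generic, then $y_i$ is generic over $A_0y_{<i}$ and $h_i(y_{<i},\cdot)$ is not constant
near $y_i$. So $f_i(y_{\le i})>0$ and the recursion continues. Take
$\beta_0=\psi\circ y$, on the set where this is defined.
\end{proof}

\subsection{Existence of the lattice}
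We first assume that $G$ is abelian. For $x\in(0,1)^n$ residually generic over $A_0$,
let $\Lambda(x)=\dot\beta_0(x)O^n$.

\begin{claim}\label{exchange}
If $\gamma$ is an $A$-definable curve in $G$ and $(x,t)$ is residually generic over
$A$, with $t$ in the domain of $\gamma$, then $\dot\gamma(t)\in\Lambda(x)$.
\end{claim}
\begin{proof}
Fix $i$ and put
$\beta(s)=\beta_0(s_1,\dots,s_{i-1},x_i,s_{i+1},\dots,s_n)+\gamma(s_i)$. With the point
$(x_1,\dots,x_{i-1},t,x_{i+1},\dots,x_n)$, this is a test pair over $A\la x_i\ra$. At
that point, $\dot\beta$ is $\dot\beta_0(x)$ with its $i$-th column replaced by
$\dot\gamma(t)$. By Proposition \ref{volume} and Cramer's rule, the $i$-th coordinate
of $\dot\gamma(t)$ with respect to the columns of $\dot\beta_0(x)$ lies in $O$.
\end{proof}

If $(x,x')$ is residually generic, the claim applied to the coordinate lines through
$x'$ gives $\Lambda(x')\sub\Lambda(x)$, and equality follows by symmetry. Comparing any
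two points with a third, we see that $\Lambda=\Lambda(x)$ does not depend on $x$. The
claim then gives (N1).

By Lemma \ref{deriv}(1), the matrix of $\dot\beta_0$ in an $A_0$-definable basis of
$\Lambda$ is constant modulo $\m$ on $x+\m^n$. By overspill there is $\epsilon$, with
$\m<\epsilon<1$, such that on $x+[-\epsilon,\epsilon]^n$ the map $\beta_0$ is $C^1$ and
$\dot\beta_0(x)^{-1}\dot\beta_0$ is within $1/2$ of the identity in operator norm. So
$\phi(h)=\beta_0(x+\epsilon h)-\beta_0(x)$ satisfies (N2).

For general $G$ we use Fact \ref{ZS}. Let $\Lambda_S$ be spanned by a $0$-definable
basis of the Lie algebra of $S$. The group $S$ has a $0$-definable atlas as in
Proposition \ref{volume}, and the bounds on $\dot\psi$ then lie in $O$. So (N1) follows
from Lemma \ref{deriv}(1), and a small $0$-definable chart $\phi_S$ at $1$ gives (N2).
Every definable curve in $G$ is a product of definable curves in $Z$ and $S$, so
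$\Lambda=\Lambda_Z\oplus\Lambda_S$ satisfies (N1). As $S$ has finite center,
$\phi(x,x')=\phi_Z(x)\phi_S(x')$ is injective when $\phi_S$ is small enough, and it
satisfies (N2).

\emph{From now on we fix such a $\phi$, defined over $A_0$, and identify $\Lambda$ with
$O^n$ by $\dot\phi(0)$. By construction, $\dot\phi$ is congruent to the identity modulo
$\m$ on $\m^n$.}

\section{The reduction of $G$}\label{sec-red}

The $I$-paths are closed under left translation, reversal and, after affine
reparametrization, concatenation. So $G_\m$ and $G_O$ are subgroups, and they are
normal by Lemma \ref{functor}. We write $\rho:G\to Q=G/G_\m$ for the quotient map, and
$D=[-1/2,1/2]^n$.

\begin{lemma}\label{chart}\
\begin{enumerate}
\item For $x\in D$ we have $\phi(x)G_\m=\phi(x+\m^n)$. Thus $G_\m$ is open and
$v$-definable, and $B_0=\rho\phi(D)$ is a residual subset of $\oG$, in bijection with
$\res D$.
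\item A path which meets only finitely many cosets of $G_\m$ lies in one of them.
\item The group $G_\m$ is uniquely divisible.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The image of a line segment in $x+\m^n$ is an $\m$-path. Conversely, let
$\gamma:[0,1]\to G$ be an $\m$-path starting at $\phi(x)$. Let $[0,c]$ be the largest
initial interval which $\gamma$ maps into the closed set $\phi([-3/4,3/4]^n)$. There
$\phi^{-1}\gamma$ has derivative in $\m^n$, so it stays in $x+\m^n$. Since
$\phi(x+\m^n)$ is open, $c=1$.

(2) Suppose that $\gamma$ starts at $1$ and leaves $G_\m$. On the largest initial
interval mapped into $\phi(D)$, the continuous function $\|\phi^{-1}\gamma\|$ reaches a
value outside $\m$. So it takes values with infinitely many residues, and by (1) the
path meets infinitely many cosets.

(3) Let $G$ be abelian. Lifting an $\m$-path along the covering map $g\mapsto mg$ gives
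an $\m$-path, so $G_\m$ is divisible. For $0\ne h\in\m^n$, the map
$s\mapsto\phi^{-1}(m\phi(sh))$ on $[0,1]$ has derivative in $mh+\|h\|\m^n$. Hence
$m\phi(h)\neq0$. On $S$, the map $g\mapsto g^m$ is a $0$-definable local diffeomorphism
at $1$, so it permutes $S_\m$. In general, $G_\m=Z_\m\times S_\m$ by (1).
\end{proof}

\begin{lemma}\label{residual}
The group $\oG$ is the union of a small directed family of residual sets which are
$v$-definable over $A_0$. Every residual subset of $Q$ has dimension at most $n$.
\end{lemma}
\begin{proof}
Take an $A_0$-definable family of maps $\gamma_s:[0,1]\to G$, and restrict it to the
$v$-definable set of those $s$ for which $\gamma_s$ is an $O$-path starting at $1$. We
must show that the elements $\rho\gamma_s(1)$ form a residual set. Let
\[W_s=\{(\res x,\res\dot\gamma_s(x)):\dot\gamma_s(x)\in\Lambda\}\sub k^{1+n}.\]
By Fact \ref{convex}(3) and compactness, the sets $W_s$ belong to a single definable
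family in $k$. So it is enough to see that $W_s$ determines $\rho\gamma_s(1)$.

By Lemma \ref{deriv}(1), outside finitely many cosets of $\m$ the residue of
$\dot\gamma_s(x)$ depends only on $\res x$. If $W_s=W_t$, it follows that
$\delta=\gamma_s\gamma_t^{-1}$ is an $O$-path with
\[\dot\delta=\Ad(\gamma_t)(\dot\gamma_s-\dot\gamma_t)\in\m\Lambda\]
outside finitely many cosets of $\m$. The map $\rho\delta$ is constant on each of these
cosets and on each of the convex sets between them. By Lemma \ref{chart}(2), it is
constant.

Finally, let $X\sub Q$ be identified over $A$ with a subset of $k^m$, and take $g\in G$
with $\rho(g)$ generic in $X$. This point has coordinates in $k(A\la g\ra)$, so
$\dim X\le\dim(g/A)\le n$.
\end{proof}

\begin{lemma}\label{generate}
Suppose that a residual set $B$, with $B_0\sub B\sub\oG$, generates a subgroup of small
index in $\oG$. Then $B$ generates $\oG$, and $\oG$ is a connected locally definable
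group of dimension $n$ in $k$. The sets $\rho\phi([-\eta,\eta]^n)$, for
$\m<\eta\le1/2$, form a basis of neighborhoods of $1$.
\end{lemma}
\begin{proof}
Let $\gamma:[0,1]\to G$ be an $O$-path starting at $1$, and let
$J=\{x:\rho\gamma(x)\in\la B\ra\}$. Both $J$ and its complement are small unions of
$v$-definable sets, so $J$ is $v$-definable. By overspill there is $\epsilon>\m$ such
that $\gamma(x)^{-1}\gamma(x')\in\phi(D)$ whenever $|x-x'|\le\epsilon$. Hence $J$ is
the preimage of a nonempty clopen definable subset of $[0,1]_k$, and $J=[0,1]$.

So $\oG$ is a countable increasing union of residual sets of dimension $n$. Embedding
the successive differences in disjoint hyperplanes of $k^{n+2}$, we make it a locally
definable group. At a generic point $\rho\phi(x)$ of $B_0$, its group topology agrees
with that of $\res D$. By Lemma \ref{chart}(1) and overspill, each set
$\phi(x)\phi([-\eta,\eta]^n)$ contains a set $\phi(x+[-\eta',\eta']^n)$ with
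$\eta'>\m$, and conversely. This gives the basis of neighborhoods. By overspill again,
$O$-paths induce continuous definable paths in $\oG$, which is therefore connected.
\end{proof}

\begin{lemma}\label{onestep}
Let $\gamma$ be an $A$-definable curve in $G$ and let $y\notin A$ lie in its domain. If
$\dot\gamma(y)=0$ or $v(\|\dot\gamma(y)\|)\in\Gamma(A)$, then $\gamma(y)\in G(A)G_O$.
\end{lemma}
\begin{proof}
In the first case $\gamma(y)\in G(A)$. In the second, consider the set where $\gamma$
is $C^1$ and $\|\dot\gamma\|$ has the same valuation as at $y$. It is $v$-definable
over $A$, so the convex component of $y$ contains some $y_0\in A$. Let
$\delta(x)=\gamma(y_0+x(y-y_0))$ on $[0,1]$. The valuation of $\|\dot\delta\|$ is
constant, and by (N1) it is nonnegative. So $\delta$ is an $O$-path.
\end{proof}

We also note that $S_O=S$. Indeed, a path in $S$ can be cut into pieces lying in the
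charts of the $0$-definable atlas, and each piece can be parametrized by a coordinate
with largest derivative. The residue map identifies $S/S_\m$ with the definably compact
group $S(k)$. Lifting paths to $Z\times S$, we get $G_O=Z_OS$. Also, the surjection
\begin{equation}\label{isogeny}
Z/Z_\m\times S(k)\to Q
\end{equation}
has finite central kernel.

\subsection{Proof of Theorem \ref{thm3}}
By \eqref{isogeny} we may assume that $G$ is abelian. Let $g=\gamma(y)$, with $\gamma$
definable over $A$ and $y\notin A$. If $\dot\gamma(y)\ne0$, choose an $A$-definable $h$
with $h'(y)\in\|\dot\gamma(y)\|O^\times$, and use $h(y)$ as the parameter in place of
$y$. Then Lemma \ref{onestep} applies, so $G(A\la y\ra)\sub G(A)+G_O$. Adjoining one
element at a time to $A_0$, we get $G=G(A_0)+G_O$.

By Lemma \ref{residual} and saturation, finitely many translates of a residual subset
of $\oG$ cover $Q$. So $Q$ is residual and $\oG$ has finite index. Since $Q$ is
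divisible, $\oG=Q$. By Lemma \ref{generate}, $Q$ is definably connected of dimension
$n$. By Lemma \ref{chart}(3) we have $Q[m]\simeq G[m]$, so $Q$ is definably compact by
Fact \ref{torsion}. This proves Theorem \ref{thm3}, and with it Theorem \ref{thm1} when
$T$ has asymptotic integration.\qed

\section{The monomial part of $G$}\label{sec-mon}

\emph{In this section, $T$ is power-bounded and $G$ is abelian.}

\subsection{Segments}

\begin{lemma}\label{nosection}
A $v$-definable map from a subset of $\Gamma^m$ to $Q$, or to $\RV$, has finite image.
\end{lemma}
\begin{proof}
Otherwise, by definable choice in $\Gamma$, there is an injective such map $f$ on an
open interval $I$. By Fact \ref{convex}(1) and (2), after shrinking $I$ there is a
definable $\gamma$ with $\rho\gamma(z)=f(v(z))$ on $v^{-1}(I)$. Fix $z$ in this set.
For $1\le u\in O$ we have $\gamma(zu)\in\gamma(z)+\phi(D)$. By overspill, the same
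holds for all $u\in[1,b]$, for some $b>O$. So $f$ maps an interval injectively into a
translate of $B_0$, contradicting Fact \ref{convex}(4). For $\RV$, replace $G$ by
$R^{>0}$ and $\phi(D)$ by $[1/2,3/2]$.
\end{proof}

\begin{lemma}\label{slow}
Let $\gamma:[a,b]\to G$ be a $C^1$ path, with $a>0$. If $z\dot\gamma(z)\in\m\Lambda$
for all $z$, then $\rho\gamma$ is constant.
\end{lemma}
\begin{proof}
Between two points of equal valuation, $\gamma$ is an $\m$-path. So $\rho\gamma$
factors through $v$. Now apply Lemmas \ref{nosection} and \ref{chart}(2).
\end{proof}

\begin{defn}
A \emph{segment} of \emph{length} $b>O$ and \emph{slope} $\xi\in k^n$ is a $C^1$ path
$\sigma:[1/b,b]\to G$, with $\sigma(1)=0$, such that $u\dot\sigma(u)$ lies in $\Lambda$
and has residue $\xi$ for all $u$.
\end{defn}

For a segment, $\rho\sigma(u)$ depends only on $\rv(u)$, and it lies in $\oG$ if
$v(u)=0$. Lemma \ref{slow}, applied to $w\mapsto\sigma(uw)-\sigma(w)$, shows that
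$\rho\sigma(uw)=\rho\sigma(u)+\rho\sigma(w)$ whenever all three terms are defined. We
thus obtain a locally $v$-definable homomorphism
\[\hat\sigma:\RV_b\to Q,\qquad
\hat\sigma(\rv u)=m\,\rho\sigma(u^{1/m})\ \text{ for large }m.\]
By Lemma \ref{slow} again, \emph{segments with equal slopes induce the same
homomorphism on the smaller of the two domains}.

Let $\sigma_j$ have length $b_j$ and slope $\xi_j$, and let $c_j\in F^\times$. Then
\begin{equation}\label{combine}
u\mapsto\sum_j\sigma_j(u^{c_j})\ \text{ is a segment of length }
\min_jb_j^{1/|c_j|}\text{ and slope }\sum_jc_j\xi_j.
\end{equation}
So the slopes form an $F$-subspace $\CX$ of $k^n$. We let $r=\dim_F\CX$.

\begin{claim}\label{indep}
Let $\sigma_1,\dots,\sigma_m$ have $F$-independent slopes $\xi_1,\dots,\xi_m$. Then the
homomorphism $\chi=\sum_j\hat\sigma_j:(k^{>0})^m\to\oG$ is injective, and the slopes
are $k$-independent. In particular, $r\le n$.
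\end{claim}
\begin{proof}
The map $h(u)=\phi^{-1}(\sum_j\sigma_j(u_j))$ is defined on a box of non-infinitesimal
size around $(1,\dots,1)$, and it induces $\chi$ on residues. We have
$\partial_jh=\dot\phi(h)^{-1}\dot\sigma_j(u_j)$. By Lemma \ref{deriv}(1), the generic
rank of $\chi$ is therefore the dimension of the $k$-span of the $\xi_j$. In
particular, a segment of nonzero slope is nontrivial on $k^{>0}$.

Suppose that $\ker\chi$ is nontrivial. Intersecting it with kernels of coordinates, we
find a one-dimensional definable subgroup. This subgroup projects isomorphically onto
some coordinate, so it has the form $\{(u^{c_1},\dots,u^{c_m}):u\in k^{>0}\}$ with
$0\neq c\in F^m$. Then \eqref{combine} gives a segment of nonzero slope which is
trivial on $k^{>0}$, a contradiction. So $\chi$ is injective and has rank $m$.
\end{proof}

\begin{claim}\label{params}
If $\sigma$ has slope $\xi\ne0$, then $\hat\sigma$ is a restriction of $\hat\tau$ for
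some $A_0$-definable segment $\tau$ of slope $\xi$.
\end{claim}
\begin{proof}
The set $\CX$ is small, and it is a union of sets which are $v$-definable over $A_0$.
These sets must be finite, so $\xi\in k(A_0)^n$. Put $\sigma$ in an $A_0$-definable
family of maps, and consider the members which are segments of slope $\xi$. Their
lengths $b$ give a set of values $|v(b)|$ which is $v$-definable over $A_0$.

Suppose that this set is unbounded. Then the members glue to a nontrivial $v$-definable
homomorphism $\RV\to Q$. Near $+\infty$ it is induced by a definable curve, which has a
limit in $G$. As $G_\m$ is open, the homomorphism is eventually constant, and so
trivial. This is absurd, so the set has a supremum $e\in\Gamma(A_0)$. Take for $\tau$ a
member defined over $A_0$ with $|v(b)|>e/2$.
\end{proof}

\begin{lemma}\label{newvalue}
Let $\gamma$ be an $A$-definable curve in $G$, defined at a point $z>0$ with
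$v(z)\notin\Gamma(A)$. Then there is an open interval $I\ni v(z)$, with endpoints in
$\Gamma(A)\cup\{\pm\infty\}$, such that on $v^{-1}(I)$ the curve is $C^1$ and
$w\dot\gamma(w)$ lies in $\Lambda$ and has constant residue.
\end{lemma}
\begin{proof}
Every subset of $R^{>0}$ which contains $z$ and is $v$-definable over $A$ contains a
set $v^{-1}(I)$ of this form: take for $I$ the interior of the image of the convex
component of $z$. If $z\dot\gamma(z)\notin\Lambda$, it follows that
$x\mapsto\gamma(z+xz)$ violates (N1). So $z\dot\gamma(z)\in\Lambda$. Its residue $\xi$
lies in $k(A)^n$ by Fact \ref{convex}(4). Now apply the first sentence to the set where
$\gamma$ is $C^1$ and $w\dot\gamma(w)$ has residue $\xi$.
\end{proof}

\subsection{The decomposition of $Q$}\

\smallskip
\noindent{\bf Step 1} Let $\Sigma$ be the subgroup of $Q$ generated by $\oG$ and the
images of all the $\hat\sigma$.

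\begin{claim}
$\Sigma=Q$.
\end{claim}
\begin{proof}
We first show that $\rho G(A\la y\ra)\sub\rho G(A)+\Sigma$ for every model $A$ and
$y\in R$. If $\Gamma(A\la y\ra)=\Gamma(A)$, this follows from Lemma \ref{onestep}.
Otherwise $A\la y\ra=A\la z\ra$ for some $z>0$ with $v(z)\notin\Gamma(A)$. Write a
point of $G(A\la z\ra)$ as $\gamma(z)$, and take $I$ from Lemma \ref{newvalue}. Choose
$z_0\in A\cap v^{-1}(I)$, and put $z_1=\sqrt{z_0z}$ and $b=\max(z/z_1,z_1/z)$. Then
$\sigma(u)=\gamma(z_1u)-\gamma(z_1)$ is a segment of length $b$, and
\[\gamma(z)-\gamma(z_0)=\pm(\sigma(b)-\sigma(1/b)).\]

By induction, $Q=\rho G(A_0)+\Sigma$. By Lemma \ref{residual} and Claim \ref{params},
$\Sigma$ is a small union of $v$-definable sets. So it has finite index, by saturation.
Since $Q$ is divisible, $\Sigma=Q$.
\end{proof}

\noindent{\bf Step 2} By saturation, $Q$ is generated by $\oG$ and the images of
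finitely many $A_0$-definable segments $\sigma_j$, of lengths $b_j$ and nonzero slopes
$\xi_j$. We may assume that the slopes span $\CX$. Suppose that $\sum c_j\xi_j=0$ is a
nontrivial relation over $F$. Among the indices with $c_l\ne0$, choose $l$ with
$b_l^{1/|c_l|}$ minimal. By \eqref{combine}, the segment
$u\mapsto\sum_{j\ne l}\sigma_j(u^{-c_j/c_l})$ has slope $\xi_l$ and length at least
$b_l$. So $\sigma_l$ can be discarded.

Repeating this, we reach segments $\sigma_1,\dots,\sigma_r$ whose slopes form a basis
of $\CX$. Put
\[\CH=\prod_j\RV_{b_j},\qquad H_0=(k^{>0})^r,\qquad
\iota=\sum_j\hat\sigma_j:\CH\to Q.\]
By Claim \ref{indep}, $\iota$ embeds $H_0$ in $\oG$. By saturation,
\begin{equation}\label{cover}
Q=\iota(H)+B
\end{equation}
for some $v$-definable $H\sub\CH$ and some residual $B\sub\oG$ which contains $B_0$ and
$\iota(H_0)$.

\smallskip
\noindent{\bf Step 3} Let
\[E_0=(\CH\times\oG)/\{(h,-\iota(h)):h\in H_0\}\]
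be the pushout of $\CH$ and $\oG$ over $H_0$, and let $\CK=\oG/\iota(H_0)$. We have an
exact sequence $0\to\CH\to E_0\to\CK\to0$ and a surjection $E_0\to Q$, given by
$[h,g]\mapsto\iota(h)+g$. Let $L$ be the kernel of this surjection.

\begin{claim}\label{discrete}
If $H'\sub\CH$ is $v$-definable and $B'\sub\oG$ is residual, then $L\cap[H'\times B']$
is finite.
\end{claim}
\begin{proof}
The homomorphism $[h,g]\mapsto v(h)$ has kernel $\oG$, so it is injective on $L$. Thus
our set is a $v$-definable image of a subset of $\Gamma^r$. Its projection to $\CK$ is
residual, and so finite by Fact \ref{convex}(4). Each fiber of the projection lies in a
coset of $\CH\sub\RV^r$, and is finite by Lemma \ref{nosection}.
\end{proof}

Hence $L$ is small and its elements are defined over $A_0$. By \eqref{cover},
\begin{equation}\label{cover2}
E_0=[H\times B]+L.
\end{equation}
Projecting to $\CK$, we see that $\la B\ra$ has small index in $\oG$. So Lemma
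\ref{generate} applies, and Theorem \ref{thm1} holds for $G$. In particular, $\CK$ is a
connected locally definable group of dimension $n-r$ in $k$.

It also follows that $E_0$ is generated by a symmetric $v$-definable set $Y$ containing
$0$ and $[H\times B]$. Let $L_0$ be generated by the finite set $L\cap(Y+Y+Y)$. By
\eqref{cover2} we have $Y+Y\sub Y+L_0$. So $E_0=Y+L_0$, and $L=L_0$ is finitely
generated.

\smallskip
\noindent{\bf Step 4} We now prove that the reduction is semistable.

\begin{claim}\label{compact}
Every definable curve $(c,+\infty)_k\to\CK$ has a limit at $+\infty$. Hence every
definable subset of $\CK$ has definably compact closure, and $\CK$ is generated by a
definably compact set.
\end{claim}
\begin{proof}
By Fact \ref{convex}(1) and (2), there is a definable curve $\gamma$ in $G$ such that,
for all large $z\in O$, the element $\rho\gamma(z)$ lies in $\oG$ and lifts the value
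of the given curve at $\res z$. By overspill, $\gamma$ is also defined just above $O$.
Let $A$ be a model over which $\gamma$ is defined. Apply Lemma \ref{newvalue} to some
$z>O$ for which $|v(z)|$ is smaller than every positive element of $\Gamma(A)$. We find
$b>O$ and $\xi\in k^n$ such that $w\dot\gamma(w)$ has residue $\xi$ whenever
$O<w\le b^3$.

Then $\sigma(u)=\gamma(b^2u)-\gamma(b^2)$ is a segment of length $b$ and slope $\xi$.
By Lemma \ref{slow}, $\gamma-\sigma$ maps $\{z:O<z\le b\}$ into a single coset
$g+G_\m$. By overspill, for every $\eta$ with $\m<\eta\le1/2$ we have
\[\gamma(z)-\sigma(z)\in g+\phi([-\eta,\eta]^n)\quad\text{for all large }z\in O.\]
So $\rho(g)\in\oG$, and $\rho\gamma(z)-\hat\sigma(\res z)$ tends to $\rho(g)$ as
$\res z\to+\infty$. Finally, $\xi$ is an $F$-linear combination of
$\xi_1,\dots,\xi_r$, so $\hat\sigma(k^{>0})\sub\iota(H_0)$. The curve therefore
converges in $\CK$.
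\end{proof}

\section{From the locally definable group $\CK$ to a definable group}\label{sec-def}

We now finish the proof of Theorem \ref{thm2}. In Steps 1 and 2, $G$ is abelian.

\smallskip
\noindent{\bf Step 1} Let $\Delta$ be the image of $L$ in $\CK$. By \eqref{cover2} and
Claim \ref{compact}, Fact \ref{quot} applies. We obtain $\Delta'\sub\Delta$ such that
$\CK/\Delta'$ is definable and definably compact. Replacing $\Delta'$ by a subgroup of
finite index replaces the quotient by a finite cover, so we may assume that $\Delta'$
is free. Lift a basis of $\Delta'$ to $L$, and let $L'$ be the subgroup which the lifts
generate. Then $L'\cap\CH=0$. With $E_1=E_0/L'$, $K_1=\CK/\Delta'$ and $M_1=L/L'$, we
have exact sequences
\[0\to\CH\to E_1\to K_1\to0,\qquad 0\to M_1\to E_1\to Q\to0.\]
Here $K_1$ is definably compact and definably connected of dimension $n-r$.

\smallskip
\noindent{\bf Step 2} We compute the rank of the finitely generated group $M_1$. The
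groups $\CH$ and $G_\m$ are uniquely divisible. By Fact \ref{torsion}, it follows that
$E_1$ is divisible, $|E_1[m]|=m^{n-r}$ and $|Q[m]|=m^n$. The exact sequence
\[0\to M_1[m]\to E_1[m]\to Q[m]\to M_1/mM_1\to0\]
gives $|M_1/mM_1|=m^r\,|M_1[m]|$. So $M_1$ has rank $r$.

\smallskip
\noindent{\bf Step 3} Now let $G$ be arbitrary, and carry out the above for $Z$. By
\eqref{isogeny} we have a surjection $E_1\times S(k)\to Q$. Its kernel $M$ is central
and contains $M_1$ with finite index. Let $M_{\rm tor}$ be the finite torsion subgroup
of $M$, and put
\[E=(E_1\times S(k))/M_{\rm tor}.\]
The induced map $\theta:E\to Q$ has kernel $M/M_{\rm tor}\simeq\Z^r$. Since $\CH$ is
torsion-free, it embeds in $E$ as a central subgroup, on which $\theta$ agrees with
$\iota$. The group $K=E/\CH$ is a quotient of $K_1\times S(k)$ by a finite subgroup, so
it has the required properties.

Finally, $\oG$ is the image of $\overline Z\times S(k)$. So it is generated by a
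residual set and Lemma \ref{generate} applies. The group $\oG/\iota(H_0)$ is an image
of $\CK\times S(k)$, and hence is generated by a definably compact set. This completes
the proofs of Theorems \ref{thm1} and \ref{thm2}.\qed

\section{Examples}

\begin{example}
Let $b>O$ and let $G=[1,b)$, with multiplication modulo $b$. If $T$ is power-bounded,
then $\Lambda=O\,z\partial_z$ by Lemma \ref{deriv}(2). We get $Q=\RV_b/b^\Z$ and $r=1$,
as for a Tate curve. If $T$ is exponential, then $z\mapsto\log z/\log b$ identifies $G$
with $[0,1)$ under addition modulo $1$. The lattice is then larger by the factor
$\log b$, and the reduction is good.
\end{example}

\begin{example}\label{ex2}
This is a multiplicative version of \cite[Example 6.1]{EP2}. Let $T$ be power-bounded
and take $O<b'<b$ with $v(b)$ and $v(b')$ independent over $\Z$. Let $\mathcal U$ be
the subgroup of $R^{>0}\times R$ generated by $[1,b]\times[0,1]$. Let $G$ be its
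quotient by the subgroup generated by $(b,0)$ and $(b',1)$. This is a definable group
with domain $[1,b)\times[0,1)$, and $\Lambda$ is spanned by $z\partial_z$ and
$\partial_x$.

Lift an $O$-path $[0,1]\to G$ to $\mathcal U$. Along the lift, $v(z)$ depends only on
the residue of the parameter. So it takes finitely many values, and by continuity it is
constant. It follows that
\[\oG\simeq k^{>0}\times\bigcup_{m\in\mathbb N}[-m,m]_k,\]
which is not definable. Thus $G_O$ need not be $v$-definable, and one has to pass to a
cover in order to separate the two parts of $G$.
\end{example}

\begin{example}
Every invertible matrix $\binom NP$ as in Theorem \ref{thm5} occurs. Let $G_t$ be the
quotient of $(\R^{>0})^r\times\R^{n-r}$ by the subgroup generated by the elements
$(t^{-N_j},P_j)$, where $N_j$ and $P_j$ are the columns. For a large integer $c$, the
box $[t^c,t^{-c}]^r\times[-c,c]^{n-r}$ maps onto $G_t$, and its points are identified
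by finitely many words in the generators which do not depend on $t$. So the family is
definable.
\end{example}

\section{The subgroup $G^{00}$ and periods}\label{sec-app}

In both proofs we take for $A_0$ the given field $R$, inside a saturated extension of
$(R,O)$. When $T$ has asymptotic integration we put $r=0$ and $E=K=Q$.

\subsection{Proof of Theorem \ref{thm4}}
Let $G_1=\rho^{-1}(\theta(\CH^{00}))$. Since $R$ is saturated, $G_1$ is the
intersection over $m\geq1$ of the definable sets
\[\{\sigma_1(u_1)\cdots\sigma_r(u_r)\phi(x):\ u_j>0,\ u_j^m\in[1/b_j,b_j],\
\|x\|\le1/m\}.\]
Saturation also gives $\CH/\CH^{00}\simeq\R^r$. So $E/\CH^{00}$ is an extension of the
real Lie group $K$ by $\R^r$, and $G_1$ has bounded index. Hence $G^{00}\sub G_1$.

The group $\ker\theta\cap\CH^{00}$ lies in a $v$-definable subset of $E$. It is
therefore finite, and so trivial. If $G$ is abelian, it follows from Lemma
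\ref{chart}(3) that $G_1$ is torsion-free. As $G^{00}$ is divisible (\cite{BOPP}),
$G_1/G^{00}$ is a torsion-free closed subgroup of a compact Lie group, and so trivial.
In general, $S_\m=S^{00}$ by \cite{Pi}, and thus $G_1=Z^{00}S^{00}\sub G^{00}$.\qed

\subsection{Proof of Theorem \ref{thm5}}
Add constants for the reals. Let $R$ be the field of germs at $0^+$ of definable
functions of $t$, and let $O$ be the ring of bounded germs. Then $k=\R$, and the family
defines a group $G$ over $R$. In the polynomially bounded case, every nonzero germ is
asymptotic to $ct^\lambda$ for some $c\in\R^\times$ and $\lambda\in F$.

By Claim \ref{indep}, $\Lambda$ has a basis whose first $r$ vectors reduce to
$\xi_1,\dots,\xi_r$. This gives the family of bases, and hence exponential maps
$\exp_t:\R^n\to G_t$. For small $t$, the $G_t$ form a proper $C^2$ family of Lie
groups. So the germs of continuous sections of $\ker\exp_t$ form a group
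$\Pi\simeq\Z^n$, and a basis of $\Pi$ gives a basis of each kernel. Let $W$ be the
group of continuous germs of the form
\[\nu\log(1/t)+c+o(1),\qquad \nu\in F^r\times\{0\},\ c\in\R^n.\]

\begin{claim}
$\Pi\sub W$.
\end{claim}
\begin{proof}
A path $\gamma$ in $G$ starting at $0$ is a germ of a definable family of paths
$\gamma_t$, and the endpoint of $\gamma_t$ is $\exp_t(\int\dot\gamma_t)$. For an
$O$-path on $[0,1]$, the integrand is uniformly bounded and, by o-minimality, converges
almost everywhere as $t\to0$. So the integral converges. For a segment $\sigma_j$, the
germ $\sup_u\|u\dot\sigma_j(u)-\xi_j\|$ lies in $\m$ by overspill, so it is
$O(t^\epsilon)$ for some $\epsilon>0$. Hence the integral from $1$ to $u\in R$ is
$\xi_j\log u(t)+o(1)$. In both cases the integral is continuous for small $t$ and lies
in $W$. By \eqref{cover}, or by Theorem \ref{thm3}, every element of $G$ is therefore
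$\exp w$ for some $w\in W$.

Let $\pi\in\Pi$ and $m\ge1$. Then $\exp(\pi/m)$ is a continuous section of the
definable family of finite sets $G_t[m]$, so it is an element of $G$. Thus
$\pi/m\in W+\Pi$. This shows that $\Pi=(W\cap\Pi)+m\Pi$ for every $m$, and so
$W\cap\Pi=\Pi$.
\end{proof}

The period matrix therefore has the stated form. Taking its determinant, we get
\[\operatorname{vol}(G_t)=\Big(\Big|\det\binom NP\Big|+o(1)\Big)\log(1/t)^r.\]
It remains to bound the volume from below. After a linear change of variables in
$\phi$, overspill gives a real $\epsilon>0$ and a definable $C^1$ map
$\psi:[-\epsilon,\epsilon]^{n-r}\to G$ such that the columns of $\dot\psi$ stay within
$1/(4n)$ of the last $n-r$ basis vectors. Put
\[\Psi(u,x)=\sum_j\sigma_j(u_j)+\psi(x).\]
For small $t$, the Jacobian of $\Psi_t$ in the coordinates $(\log u,x)$ is at least
$2^{-n}$. Its fibers are thus discrete, and by o-minimality their size is bounded
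independently of $t$. Hence, for some positive constants $c$ and $c'$,
\[\operatorname{vol}(G_t)\ge c\prod_j\log b_j(t)\ge c'\log(1/t)^r.\]
So $\binom NP$ is invertible.\qed

\appendix
\section{Asymptotic integration}

\begin{lemma}\label{primitive}
Let $T$ have asymptotic integration and let $f\ge0$ be a bounded $A_0$-definable
function on $(0,1)^i$. Then there is a bounded $A_0$-definable $h$ on
$(0,1)^{i-1}\times[0,1]$ such that each $h(y,\cdot)$ is continuous and nondecreasing,
vanishes at $0$, and satisfies $\partial_sh(y,s)\in f(y,s)O^\times$ for all but
finitely many $s$.
\end{lemma}
\begin{proof}
Apply the definition over the models $A_0\la y\ra$. By compactness there are
$A_0$-definable $h_1,\dots,h_m$ such that, for each $y$ and all but finitely many $s$
with $f(y,s)\ne0$, one of the ratios $q_l=|\partial_sh_l/f|$ lies in $O^\times$. At
each point take the least $l$ which minimizes $\max(q_l,1/q_l)$. This choice is
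definable without reference to $O$. For each $y$ we obtain finitely many intervals. On
each of them either $f=0$, or the chosen $h_l$ is monotone and $C^1$, with derivative
bounded uniformly in $y$. Now change signs and add constants to join the pieces.
\end{proof}

The next argument adapts Rosenlicht's asymptotic integration in Hardy fields of finite
rank \cite{Ro}. For derivations in exponential $T$-convex fields, see also Freni
\cite{Fr}.

\begin{prop}
Let $\CR$ be a polynomially bounded o-minimal expansion of the real field which defines
$\exp|_{[0,1]}$. Then the theory $T$ of $(\CR,\exp)$ has asymptotic integration.
\end{prop}
\begin{proof}
Let $\partial$ be the derivation $d/dy$ of $A\la y\ra$ over $A$. Call a nonzero
$g\in A\la y\ra$ \emph{new} if $v(g)\notin\Gamma(A)$, and then put
$g^\dagger=\partial g/g\neq0$. We first show:
\begin{equation}\label{star}
\text{if $g$ is new and $u\in O\cap A\la y\ra$, then }\partial u\in g^\dagger\m.
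\end{equation}
We may assume that $g>0$. Write $u=\Phi(g)$ with $\Phi$ definable over $A$, so that
$\partial u/g^\dagger=g\Phi'(g)$. Suppose that \eqref{star} fails. Then $g$ lies in the
set of $w>0$ near which $\Phi$ is $C^1$ and at which $\Phi(w)\in O$ and
$w\Phi'(w)\notin\m$. The convex component of $g$ contains a point of $A$, so it
contains $w_1<w_2$ with different valuations. For some $w$ between them,
\[\Phi(w_2)-\Phi(w_1)=w\Phi'(w)\log(w_2/w_1).\]
As $O$ is closed under $\exp$, we have $\log(w_2/w_1)>O$. This is a contradiction.

Now fix $0\ne f\in A\la y\ra$. We look for $h\in A\la y\ra$ with
$\partial h\in fO^\times$. Let $T_0$ be the theory of $\CR$, with field of exponents
$F$. By \cite[Theorem B]{vdDS}, $T$ is o-minimal and its definable functions are given
piecewise by terms built from $T_0$-definable functions, $\exp$ and $\log$. Write $f$
as such a term in $y$ over $A$. Let $A_1$ be the $T_0$-definable closure of $A$, $y$
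and the values of the subterms. By the chain rule, $A_1$ is closed under $\partial$. By
Fact \ref{convex}(4) for $T_0$, the $F$-vector space $\Gamma(A_1)/\Gamma(A)$ has finite
dimension.

If $v(f)=v(a)$ for some $a\in A$, take $h=ay$. Otherwise put $g_0=f$, and
$g_{j+1}=f/g_j^\dagger\in A_1$ as long as $g_j$ is new. If $v(g_{j+1})=v(a)$ for some
$j$ and some $a\in A$, take $h=a\log|g_j|$. So assume that all the $g_j$ are new.

By finite dimensionality, some product $u=a\prod_j|g_j|^{c_j}$, with $a\in A$ and with
$c_j\in F$ not all zero, lies in $O^\times$. If the values $v(g_j^\dagger)$ were
strictly increasing, then $\partial u/u=\sum_jc_jg_j^\dagger$ would have the same
valuation as one of the $g_j^\dagger$, contradicting \eqref{star}. So
$w=g_j^\dagger/g_{j+1}^\dagger$ lies in $O$ for some $j$. Take $h=g_{j+1}w$. Then
\[\partial h=g_{j+1}(g_j^\dagger+\partial w)=f\,(1+\partial w/g_j^\dagger),\]
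which lies in $f(1+\m)$ by \eqref{star}.
\end{proof}

\end{document}
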